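# Moving Multihump-Multivalley Solitons and the Instability of Static Ones in Coupled Fokas-Lenells Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Qin recently found solitons with any number of humps and valleys on a plane wave in the two-component Fokas-Lenells equations. These solitons are static and cannot collide with other dark or antidark solitons. We determine when such solitons can move, for $n$ components of which $n_+$ enter the nonlinearity with a positive sign and $n_-$ with a negative sign. If the signs agree, every moving soliton has a single hump or valley in each component. This excludes the moving bound states proposed by Yang and Qin. For arbitrary signs we classify all solitons at every regular velocity. They have at most $\min\{n,2\min(n_+,n_-)+1\}$ constituents, and this bound is attained at every nonzero velocity. Mixed signs thus give moving solitons with any prescribed sequence of humps and valleys, and these survive collisions. Two components already support moving solitons with infinitely many humps and valleys. The equal partition of virtual monopoles holds generically for every $n$. Finally, every static soliton of Yang and Qin is nonlinearly unstable: localized perturbations that are arbitrarily small in any Sobolev norm grow to arbitrarily large amplitude.

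## I. Introduction

A soliton with several humps or valleys is usually a bound state of simpler solitons with a common velocity. On a plane wave this requirement is restrictive. In the two-component nonlinear Schrödinger system, two dark solitons bind only when focusing and defocusing terms are mixed, and three never bind [1]. In the repulsive Manakov system, dark solitons with $n-1$ valleys have been constructed using $n$ components [2].

The coupled Fokas-Lenells (CFL) equations describe ultrashort pulses in birefringent fibers and carry both dark and antidark solitons. Multisoliton formulas are known for two components with either relative sign [3] and for $n$ components [4]. Yang and Qin [5] used them to build static multihump-multivalley solitons (MHMVSs) with arbitrarily many constituents. They also proposed moving two-soliton states, observed robustness under noise, and found that the virtual monopoles of the phase divide equally between intensity zeros and poles. They left the $n$-component problem open. Dong and Wang [6] showed that matching the background frequencies turns breathers into stationary states of constant total intensity.

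This work removes the restriction to static, non-colliding states and shows exactly what its removal requires. We start from the travelling-wave equation itself, so our classification also covers solitons that might not come from a Darboux transformation (DT). The main tool is a reduction to the energy-dependent Schrödinger operator of Jaulent and Miodek [7]. We treat it by the standard method of squared eigenfunctions and Dubrovin variables [8,9].

Section II classifies the moving solitons and constructs moving MHMVSs. Section III treats their phase, Sec. IV proves the instability of the static MHMVSs, and Sec. V concludes. The longer derivations are in the appendices.

## II. Multihump-multivalley solitons on a plane wave background

### A. Physical model and soliton solutions

For $u\in\mathbb C^n$ and signs $\sigma_s=\pm1$, write $u^\sharp=u^\dagger\,\mathrm{diag}(\sigma_1,\dots,\sigma_n)$. The CFL equations are

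$$u_{\tau\xi}+mu+\tfrac i2\rho\,u_\tau=0,\qquad \rho=u^\sharp u,\qquad m=1+\tfrac i2u^\sharp u_\tau. \tag{1}$$

Reference [5] treats $n=2$ with $\sigma_1=\sigma_2=1$. Fix amplitudes $a_s>0$ and distinct real wavenumbers $b_s\neq0$, and put

$$p_s=\sigma_sa_s^2,\qquad A=\sum_sp_s,\qquad \gamma=2-\sum_sp_sb_s .$$

The plane wave and its spectral function are

$$u_s^0=a_se^{i[b_s\tau+(\gamma/b_s-A)\xi/2]},\qquad R(\kappa)=\frac\gamma\kappa+\sum_s\frac{p_sb_s}{\kappa+b_s}. \tag{2}$$

The spectral equation of Ref. [5] is $R(\kappa)=1/z$.

Take distinct numbers $\kappa_1,\dots,\kappa_N\notin\{0,-b_1,\dots,-b_n\}$ and an involution $j\mapsto\hat\jmath$ of the indices. Put $\kappa_j'=\bar\kappa_{\hat\jmath}$, and assume that $R(\kappa_j')=R(\kappa_j)$ and $\kappa_i'\ne\kappa_j$ for all $i,j$. For constants satisfying $c_{\hat\jmath}=\bar c_j$, define

$$t_j=c_je^{i(\kappa_j-\kappa_j')(\tau-v_j\xi)},\qquad v_j=\frac{\gamma}{2\kappa_j\kappa_j'}, \tag{3}$$

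$$\Delta_{ij}=\frac{(\kappa_i-\kappa_j)(\kappa_i'-\kappa_j')}{(\kappa_i-\kappa_j')(\kappa_i'-\kappa_j)},\qquad \lambda_{sj}=\kappa_j\frac{b_s+\kappa_j'}{b_s+\kappa_j}.$$

With sums over all subsets $I\subset\{1,\dots,N\}$, set

$$u_s=u_s^0\frac{\Lambda_s}{\Gamma},\qquad \Gamma=\sum_I\prod_{j\in I}\kappa_j't_j\prod_{\substack{i<j\\ i,j\in I}}\Delta_{ij},\qquad \Lambda_s=\sum_I\prod_{j\in I}\lambda_{sj}t_j\prod_{\substack{i<j\\ i,j\in I}}\Delta_{ij}. \tag{4}$$

**Proposition 1.** *Formula (4) solves (1) wherever $\Gamma\ne0$. For almost every choice of the $c_j$, the function $\Gamma$ has no zero in the $(\tau,\xi)$ plane.*

The proof is in Appendix A. An index with $\hat\jmath=j$ and $k_j=\mathrm{Im}\,\kappa_j>0$ is a dark or antidark constituent. When all indices are of this kind, (4) is the known formula of Refs. [3–5]. A single constituent has intensity

$$|u_s|^2=a_s^2+\frac{4a_s^2b_sk^2\,t}{|b_s+\kappa|^2\,|1+\bar\kappa t|^2}. \tag{5}$$

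It is a hump if $b_sc>0$ and a valley if $b_sc<0$.

We will also use the *separated limit* of dark and antidark constituents. Set $\xi=0$ and $|c_j|=e^{2k_jx_j}$, and let all differences $x_{j+1}-x_j$ tend to $+\infty$. Between the midpoints on either side of $x_j$, the terms $I=\{i>j\}$ and $I=\{i\ge j\}$ dominate (4). Hence $\Gamma\neq0$, and $|u_s|^2$ approaches a train of pulses (5) uniformly. In the $j$th pulse, $c_j$ is multiplied by $\prod_{i>j}\Delta_{ij}>0$.

By (3), a constituent has velocity $\gamma/(2|\kappa|^2)$. Static solitons therefore require $\gamma=0$, which is the frequency-matching condition of Ref. [6]. For equal signs the condition on $\kappa$ then reads $\sum_s a_s^2b_s/|\kappa+b_s|^2=0$. It has infinitely many solutions if the $b_s$ take both signs, and none otherwise. This extends the static family of Ref. [5] to $n$ components.

### B. Classification of moving solitons

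A *soliton of velocity $v\ne0$* is a smooth solution

$$u_s=e^{i\Omega_s\xi}U_s(x),\qquad x=\tau-v\xi,$$

with real $\Omega_s$, such that $|U_s|\to a_s$ and $U_s'/U_s\to ib_s$ as $x\to\pm\infty$. No rate of convergence is assumed. Define

$$q=\frac\gamma{2v},\qquad y_s=-\frac12\Big(b_s+\frac q{b_s}\Big),\qquad \beta_0(y)=1+\frac1{4v}\sum_s\frac{p_s}{y-y_s}. \tag{6}$$

We call $\{y\in\mathbb R:y^2\le q\}$ the *gap*. No pole lies in its interior, because $y_s^2-q=(b_s-q/b_s)^2/4$.

If $\kappa\kappa'=q\neq0$ and $y=(\kappa+\kappa')/2$, then $(\kappa+b_s)(\kappa'+b_s)=2b_s(y-y_s)$. Consequently

$$R(\kappa)-R(\kappa')=2v(\kappa'-\kappa)\,\beta_0(y). \tag{7}$$

Dark and antidark constituents of velocity $v$ thus correspond to zeros of $\beta_0$ inside the gap.

**Theorem 1.** *Let all $\sigma_s$ be equal. A soliton of velocity $v\neq0$ other than a plane wave exists only if $q>0$ and $\beta_0$ has a zero $Y_0$ in the gap. This zero is unique. Up to translation,*

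$$|U_s|^2=a_s^2\Big[1+\frac{W(x)}{Y_0-y_s}\Big],\qquad W=\begin{cases}\dfrac{k^2}{Y_0\pm\sqrt q\cosh 2kx},& k^2=q-Y_0^2>0,\\[2ex] \dfrac{-2Y_0}{1+4qx^2},& Y_0^2=q.\end{cases} \tag{8}$$

*In particular, each intensity has exactly one extremum.*

This corrects a claim of Ref. [5], whose Eq. (6) was said to determine a moving MHMVS. Two constituents of equal nonzero velocity give two zeros $Y_1,Y_2$ inside the gap. For $n=2$ this means

$$\beta_0=\frac{(y-Y_1)(y-Y_2)}{(y-y_1)(y-y_2)}.$$

The two residues have opposite signs, so $p_1p_2<0$. Those moving states therefore belong to the mixed-sign system.

Now allow arbitrary signs and assume $\gamma\neq0$. A complex zero $Y$ of $\beta_0$ is called *active* if $q-Y^2\notin(-\infty,0]$. A velocity is called *regular* if

- the $y_s$ are distinct,
- the zeros of $\beta_0$ are simple, and
- every inactive zero is real and lies outside the gap.

Dark and antidark constituents exist only for $\gamma v>0$. In that range, all but finitely many velocities are regular. Indeed, irregularity is then an algebraic condition on $v$, and it fails for large $|v|$, where the zeros approach the distinct points $-b_s/2$.

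For the active zeros $Y_1,\dots,Y_N$, put

$$k_j=\sqrt{q-Y_j^2},\quad \mathrm{Re}\,k_j>0,\qquad \kappa_j=Y_j+ik_j,\quad \kappa_j'=Y_j-ik_j,\qquad Y_{\hat\jmath}=\bar Y_j. \tag{9}$$

By (7) these data are admissible in (4), and $t_j=c_je^{-2k_jx}$.

**Theorem 2.** *At a regular velocity, the solitons are, up to constant phases, exactly the pole-free members of the $N$-parameter family (4), (9). Almost every member is pole-free. Moreover,*

$$N\le N_{\max}=\min\{n,\;2\min(n_+,n_-)+1\}. \tag{10}$$

Theorems 1 and 2 are proved in Appendix B.

### C. Arbitrary moving solitons and their collisions

**Theorem 3.** *Fix any $v\ne0$.*

*(a) For every choice of signs there is a background with $N_{\max}$ dark or antidark constituents of velocity $v$. On it, any sequence of at most $N_{\max}$ humps and valleys occurs in any chosen component of a smooth soliton, as a train of separated pulses.*

*(b) For $n=2$ and $\sigma_1=-\sigma_2$, there is a background carrying smooth solitons of velocity $v$ with infinitely many humps and valleys in both components.*

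*Proof.* We prescribe $\beta_0$ and recover the background. Choose distinct real $y_s$ with $|y_s|>1$ and real $h_s\ne0$, and let $\beta_0=1+\sum_sh_s/(y-y_s)$. Define

$$b_s=\frac1\pi\int_{-1}^1\frac{\sqrt{1-t^2}}{t-y_s}\,dt,\qquad \frac1v=1+2\sum_sh_sb_s=\frac2\pi\int_{-1}^1\sqrt{1-t^2}\,\beta_0(t)\,dt, \tag{11}$$

provided the last integral is nonzero, and put $p_s=4vh_s$. Then $b_s^2+2y_sb_s+1=0$ and $\gamma=2v$. So (6) holds with $q=1$.

Equation (1) has two useful symmetries. The scaling $u\mapsto\ell^{-1/2}u(\ell\tau,\xi/\ell)$ divides $v$ by $\ell^2$. The reflection $(\tau,\xi,\sigma)\mapsto(-\tau,-\xi,-\sigma)$ preserves $v$ and exchanges $n_+$ and $n_-$. It therefore suffices to obtain both signs of $v$, with the $\sigma_s$ correct up to an overall sign.

For (a), start with $N=N_{\max}$ components and take

$$\beta_0=\frac{\prod_{j=1}^N(y-Y_j)}{\prod_{s=1}^N(y-y_s)},\qquad y_s<-1,\quad Y_j\in(-1,1)\text{ distinct}.$$

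The residues alternate in sign, which gives the required numbers of each sign. The integral in (11) is positive when all $Y_j$ are near $-1$. It becomes negative when one of them is moved near $+1$.

Add the remaining $n-N$ components, all of the majority sign, with small residues. The simple zeros in the gap and the sign of $v$ persist. The separated limit now gives any sequence, since the signs of the $c_j$ are free and unused constituents can be removed by setting $c_j=0$.

For (b), take

$$\beta_0=\frac{(y-Y)(y-\bar Y)}{(y-y_1)(y-y_2)},\qquad \mathrm{Re}\,Y\cdot\mathrm{Im}\,Y\ne0 .$$

The residues have opposite signs. The velocity is positive if the poles lie on the same side of the gap and negative otherwise. In general, expanding (4) gives

$$\frac{|U_s|^2}{a_s^2}=1+\sum_j\frac{2k_j^2\,t_j}{Y_j-y_s}+O(|t|^2). \tag{12}$$

Here the sum consists of two conjugate terms with $\mathrm{Im}\,k_j\ne0$. So $|U_s|^2-a_s^2$ changes sign infinitely often as $x\to+\infty$. Proposition 1 gives smoothness for almost every $c_1$. ∎

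The oscillating tails in (b) are of the kind known from breather-to-soliton conversion [10,11].

As an example of (a), take $\sigma_1=-\sigma_2=1$, $a_1=a_2=1$ and $b_1=-b_2=2$. Then $\gamma=-2$, and the zeros of $\beta_0$ satisfy $Y^2=1-1/(16v^2)$. Both lie inside the gap for

$$-\frac{2+\sqrt5}{4}<v<-\frac14 .$$

At $v=-1/2$ the constituents are $\kappa_{1,2}=(\pm\sqrt3+i\sqrt5)/2$.

Moving MHMVSs can collide. Simple zeros inside the gap persist when $v$ changes slightly, so each background in Theorem 3(a) carries MHMVSs at an interval of velocities. Insert the constituents of two velocities $v>v'$ into (4). By Proposition 1, the solution is globally smooth for almost every $c$.

At fixed $\tau-v\xi$, the variables $t_i$ belonging to $v'$ tend to infinity as $\xi\to-\infty$ and to zero as $\xi\to+\infty$. Up to constant phases, the soliton of velocity $v$ therefore undergoes the change

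$$c_j\prod_{i:\,v_i=v'}\left|\frac{\kappa_i-\kappa_j}{\kappa_i-\bar\kappa_j}\right|^2\ \longmapsto\ c_j. \tag{13}$$

The other soliton behaves in the same way with the two limits exchanged. Both bound states survive. Every constituent keeps its dark or antidark type and receives its own displacement.

## III. Phase properties

Consider $N$ dark or antidark constituents, static or moving, at a fixed $\xi$. Suppose that $2k_j=\alpha\ell_j$ with positive integers $\ell_j$. Then $\Gamma$ and $\Lambda_s$ are polynomials of degree $L=\sum_j\ell_j$ in $w=e^{-\alpha\tau}$. Let a star conjugate their coefficients. The intensity and the gradient of $\phi_s=\arg(\Lambda_s/\Gamma)$ continue to complex $\tau$ as

$$|u_s|^2=a_s^2\frac{\Lambda_s\Lambda_s^*}{\Gamma\,\Gamma^*},\qquad \partial_\tau\phi_s=\frac1{2i}\,\partial_\tau\ln\frac{\Lambda_s\Gamma^*}{\Lambda_s^*\Gamma}.$$

Virtual monopoles are the poles of this gradient [12]. Reference [5] obtained their equal partition under an assumption on cancellations. The next result verifies that assumption generically, for every $n$.

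**Proposition 2.** *Suppose that $|\kappa_j|\ne|b_s|$ for all $j$. For all $c$ outside a proper algebraic subset of $\mathbb R^N$, each period strip contains exactly $2L$ monopoles at intensity zeros and $2L$ at intensity poles. All have charge $\pm\frac12$.*

*Proof.* We need $\Gamma\Gamma^*\Lambda_s\Lambda_s^*$ to have $4L$ distinct roots. Its discriminant is a polynomial in $c$, so one example suffices.

Take the separated limit and rescale $w$ near the $j$th pulse. After division by their dominant monomials, the four polynomials converge locally uniformly for $w\neq0$ to $1+\lambda\tilde c\,w^{\ell_j}$. The constant $\tilde c\neq0$ is common to all four, and

$$\lambda=\bar\kappa_j,\quad\kappa_j,\quad\lambda_{sj},\quad\bar\lambda_{sj}.$$

These numbers are distinct, because

$$\lambda_{sj}-\bar\kappa_j=\frac{2ik_jb_s}{b_s+\kappa_j},\qquad \lambda_{sj}-\kappa_j=\frac{-2ik_j\kappa_j}{b_s+\kappa_j},\qquad \mathrm{Im}\,\lambda_{sj}=\frac{k_j(b_s^2-|\kappa_j|^2)}{|b_s+\kappa_j|^2}.$$

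By Hurwitz's theorem, each pulse contributes $4\ell_j$ distinct roots. ∎

The hypothesis cannot be omitted. For $N=1$ and $|\kappa_1|=|b_s|$ one has $\Lambda_s=\Lambda_s^*$, and all monopoles lie at intensity poles.

## IV. Perturbed evolution of static solitons

We now return to the system of Ref. [5], with $n=2$ and $\sigma_1=\sigma_2=1$.

**Theorem 4.** *Let $u$ be any smooth static soliton (4) made of dark and antidark constituents. For every integer $l\ge0$ and all $\delta,K>0$, there is a smooth solution $\tilde u$ on the whole $(\tau,\xi)$ plane such that*

1. *$\tilde u-u$ is a Schwartz function of $\tau$ for every $\xi$;*
2. *$\|(\tilde u-u)(\cdot,0)\|_{H^l}<\delta$;*
3. *$\sup_\tau|\tilde u(\tau,\xi)|>K$ for all large $\xi$.*

*Proof.* By Sec. II A, we have $\gamma=0$ and may assume $b_1>0>b_2$. By the end of Appendix A, $u=e^{-iA\xi/2}U(\tau)$ with

$$|U|^2=A,\qquad U^\dagger U'=2i. \tag{14}$$

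Any smooth $V$ obeying (14) has $m=0$ and $\rho=A$. Hence $\hat u=e^{-iA\xi/2}V$ solves (1).

Fix $\mu_0>A$ with $2\sqrt{\mu_0}-\sqrt A>K$, and put $\mu=\mu_0-i\epsilon$ with $\epsilon>0$. Let $X(\tau)\in\mathbb C^2$ solve

$$\mu X'=V'V^\dagger X. \tag{15}$$

By (14), each of the pairs $(\mu^{-1}\hat u^\dagger X,\,X)$ and $e^{i\mu\xi/2}(1,\hat u)$ solves the Lax system (A1) over $\hat u$. On a plane wave, the second pair is the zero-branch eigenfunction of Ref. [13]. For $\delta_0>0$, define

$$\varphi=\mu^{-1}\hat u^\dagger X+\delta_0e^{i\mu\xi/2},\qquad \chi=X+\delta_0e^{i\mu\xi/2}\hat u .$$

The one-fold DT of Appendix A gives the solution

$$\tilde u=\hat u+\frac{2i\epsilon\,\chi\bar\varphi}{\mu|\varphi|^2-|\chi|^2}. \tag{16}$$

Its denominator vanishes only if $\varphi=0$ and $\chi=0$. This never happens, since $\mu\varphi-\hat u^\dagger\chi=\delta_0(\mu-A)e^{i\mu\xi/2}\neq0$. So $\tilde u$ is globally smooth.

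Put $E=|\chi|^2-\mu_0|\varphi|^2$. At every zero of $E$, formula (16) gives $|\tilde u-\hat u|=2\sqrt{\mu_0}$, and hence $|\tilde u|>K$. For the two pairs taken separately,

$$E\ge\Big(1-\frac A{\mu_0}\Big)|X|^2>0\qquad\text{and}\qquad E=(A-\mu_0)\,\delta_0^2\,e^{\epsilon\xi}<0, \tag{17}$$

respectively. The first inequality follows from $|\hat u^\dagger X|^2\le A|X|^2$.

For large $\mu_0$ and small $\epsilon$, Appendix C chooses $V$, $X$ and $\delta_0$ with the following properties: $|X|\to\infty$ as $\tau\to\pm\infty$, statement 1 holds, and $\|(\tilde u-u)(\cdot,0)\|_{H^l}=O(\epsilon^{1/2})$. This gives statement 2.

For large $\xi$, the second pair dominates at $\tau=0$, while the first dominates as $\tau\to\pm\infty$. By (17), $E$ has a zero on each side of the origin. This proves statement 3. ∎

Translations and phase rotations preserve $|u|^2=A$, so none of these solitons is orbitally stable in $H^l$. The solution (16) is a faint static wave packet that emits large pulses in both directions. It resembles the explosive three-wave interaction [14] and the resonant decay of Manakov breathers [15]. Its growth rate $\epsilon/2$ tends to zero with the perturbation. There is thus no conflict with the simulations of Ref. [5], which cover a fixed distance.

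## V. Conclusion

Moving MHMVSs on a plane wave exist in the CFL equations exactly when the nonlinearity has mixed signs. Their number of constituents obeys the sharp bound (10), so $n$ components with balanced signs realize every pattern of $n$ humps and valleys at any nonzero velocity. These solitons survive collisions and generically retain the equal partition of monopoles. With equal signs only static MHMVSs remain, and for two components the known ones are nonlinearly unstable.

For mixed signs, our classification does not cover irregular velocities or backgrounds with $\gamma=0$. We have not studied the stability of the moving solitons.

## Appendix A: The Darboux transformation and Proposition 1

The following is a form of the vectorial DT [3,16], which we verify directly.

**Lemma.** *Let $u$ solve (1) and let $M$ be a constant $N\times N$ matrix. Suppose that a row vector $\varphi$, an $n\times N$ matrix $\chi$ and an $N\times N$ matrix $\Theta$ satisfy, with $\eta=\varphi M-u^\sharp\chi$,*

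$$\varphi_\tau M=2i\varphi+u_\tau^\sharp\chi,\quad \chi_\tau=u_\tau\varphi,\quad \varphi_\xi=\tfrac i2(\eta+\rho\varphi),\quad \chi_\xi=\tfrac i2u\eta, \tag{A1}$$

$$\Theta_\tau=-\varphi_\tau^\dagger\varphi,\quad \Theta_\xi=-\tfrac i2\varphi^\dagger\eta,\quad \Theta+\Theta^\dagger=-\varphi^\dagger\varphi,\quad \Theta^\dagger M+M^\dagger\Theta=-\chi^\sharp\chi. \tag{A2}$$

*Then $\tilde u=u+\chi\Theta^{-1}\varphi^\dagger$ solves (1) wherever $\Theta$ is invertible.*

*Proof.* Put $f=\Theta^{-1}\varphi^\dagger$, $g=\Theta^{-1}\varphi_\tau^\dagger$ and

$$D=1+\varphi f=\frac{\det(-\Theta^\dagger)}{\det\Theta}.$$

Then $|D|=1$. Since $(\ln\det\Theta)_\xi=-\frac i2\eta f$, we have $D_\xi=iD\,\mathrm{Re}(\eta f)$. Also $f_\tau=Dg$, so

$$\tilde u_\tau=D(u_\tau+\chi g).$$

From (A1), $\eta_\tau=2im\varphi$. Together with $\rho_\tau=-2i(m-\bar m)$, this gives $\varphi^\dagger_{\tau\xi}=-m\varphi^\dagger-\frac i2\rho\varphi_\tau^\dagger$. Hence

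$$g_\xi=-\big(m-\tfrac i2\eta g\big)f-\tfrac i2\rho g .$$

Differentiating $\tilde u_\tau$ now yields

$$\tilde u_{\tau\xi}=-D\big(m-\tfrac i2\eta g\big)\tilde u-\tfrac i2\big[\rho-2\,\mathrm{Re}(\eta f)\big]\tilde u_\tau .$$

The last relation in (A2) gives $\tilde u^\sharp\chi=-\eta-f^\dagger M^\dagger\Theta$. Using also $M^\dagger\varphi_\tau^\dagger=-2i\varphi^\dagger+\chi^\sharp u_\tau$, we find

$$\tilde\rho=\rho-2\,\mathrm{Re}(\eta f),\qquad \tilde u^\sharp\tilde u_\tau=D\big[u^\sharp u_\tau-\eta g+2i(\bar D-1)\big]. \tag{A3}$$

The second identity says $\tilde m=D(m-\frac i2\eta g)$. So $\tilde u$ solves (1). ∎

For $N=1$ and nonreal $M=\mu$, the function $\Theta=(\mu|\varphi|^2-\chi^\sharp\chi)/(\bar\mu-\mu)$ satisfies (A2) as a consequence of (A1). This gives (16).

**Derivation of (4).** Take $u=u^0$, $M=\mathrm{diag}\,R(\kappa_j)$ and

$$\varphi_j=e^{i\kappa_j\tau+i(\gamma/\kappa_j+A)\xi/2},\qquad \chi_{sj}=\frac{b_su_s^0\varphi_j}{\kappa_j+b_s},\qquad \Theta_{ij}=\frac{\bar\kappa_i\bar\varphi_i\varphi_j}{\kappa_j-\bar\kappa_i}+C_{ij}.$$

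Here $C_{\hat\jmath j}=1/[(\kappa_j-\kappa_j')c_j]$, and the other entries of $C$ vanish. Then $C^\dagger=-C$, $CM=M^\dagger C$ and $\eta_j=\gamma\varphi_j/\kappa_j$. Conditions (A1) and (A2) follow by substitution from

$$\kappa R(\kappa)=2-\sum_s\frac{p_sb_s^2}{\kappa+b_s}.$$

Let $\chi_s$ be the $s$th row of $\chi$. Then $\tilde u_s/u_s^0=\det(\Theta+\varphi^\dagger\chi_s/u_s^0)/\det\Theta$. Divide both determinants by $\det C$ and expand in principal minors. Cauchy's determinant formula gives (4). Vanishing $c_j$ are included by continuity.

**Regularity.** Suppose that $\Theta\zeta=0$ with $|\zeta|=1$. The third relation in (A2) gives $\varphi\zeta=0$ and $\zeta^\dagger\Theta=0$. The first two then give $\zeta^\dagger\Theta_\tau\zeta=\zeta^\dagger\Theta_\xi\zeta=0$.

The set of all such $(\tau,\xi,c,\zeta)$, with every $c_j\neq0$, is real analytic. It is therefore a countable union of manifolds. Differentiating $\zeta^\dagger\Theta\zeta=0$ along any of them gives

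$$\zeta^\dagger(dC)\zeta=0 .$$

This is a nontrivial linear condition on $dc$ unless $\bar\zeta_{\hat\jmath}\zeta_j=0$ for all $j$. In that case $C$ vanishes on the principal block indexed by the support of $\zeta$. The corresponding block of $\Theta$ is then a Cauchy matrix times invertible diagonal matrices, which contradicts $\Theta\zeta=0$.

The projection to the space of parameters $c$ is thus nowhere a submersion. By Sard's theorem its image has measure zero. This proves Proposition 1.

**The static case.** If $\gamma=0$, then $\eta=0$, and the plane wave has $m=0$. So (A3) gives $\tilde\rho=A$ and $\tilde m=0$, which is (14).

## Appendix B: Proofs of Theorems 1 and 2

### 1. A polynomial identity

This part uses only the limit $x\to+\infty$. The profile solves

$$-vU_s''+i\big(\Omega_s+\tfrac12\rho\big)U_s'+mU_s=0, \tag{B1}$$

so it is real analytic. By (B1), $(U_s'/U_s)'$ has a limit, which must be zero. It follows that $\Omega_s=-2vy_s-A/2$. It also follows that $\rho_s=|U_s|^2$ satisfies $\rho_s',\rho_s''\to0$. Define

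$$P=\frac{\rho-A}{4v},\qquad Q(y,x)=(y-P)^2-\frac{\mathrm{Re}\,m}{v}.$$

Then $Q\to y^2-q$ and $\mathrm{Im}\,m=vP'$. The function $\psi_s=U_s\exp[-i\int(P-y_s)\,dx]$ therefore solves

$$\psi_s''+Q(y_s,x)\psi_s=0 .$$

Since $Q(y_s,x)$ is real, two consequences follow:

$$\mathrm{Im}(\bar U_sU_s')-(P-y_s)\rho_s=a_s^2(b_s+y_s), \tag{B2}$$

$$\mathcal D_{y_s}\rho_s=0,\qquad \mathcal D_y=\partial_x^3+4Q\,\partial_x+2Q'.$$

By (B2), the intensities determine the phases up to constants. Summing (B2) also gives

$$2\,\mathrm{Re}\,m=\mathrm{const}-\rho P+T,\qquad T=\sum_s\sigma_sy_s\rho_s .$$

Now set

$$\beta(y,x)=1+\frac1{4v}\sum_s\frac{\sigma_s\rho_s}{y-y_s}.$$

Using $Q(y)-Q(y_s)=(y-y_s)(y+y_s-2P)$, we obtain

$$v\,\mathcal D_y\beta=2vQ'+(y-2P)\rho'+T'-P'\rho=0,$$

because $2vQ'=-(y-P)\rho'+(\rho P)'-T'$.

Let $B$ and $B_0$ be the monic polynomials obtained by multiplying $\beta$ and $\beta_0$ by the product of the distinct factors $y-y_s$. Integrating $2B\,\mathcal D_yB=0$ gives

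$$2BB''-B'^2+4QB^2=4(y^2-q)B_0^2. \tag{B3}$$

At a real zero $Y$ of $B(\cdot,x)$, the left side is nonpositive. Hence

$$Y^2\le q\qquad\text{or}\qquad B_0(Y)=0. \tag{B4}$$

### 2. Proof of Theorem 1

For equal signs, the nonzero residues of $\beta$ all have the same sign. So all zeros of $B$ are real, and they depend continuously on $x$.

The zeros of $B_0$ are simple and are strictly separated by the poles $y_s$. At most one of them, $Y_0$, lies in the gap. By (B4) and continuity, each zero of $B$ that tends to a point outside the gap is constant.

If there is no $Y_0$, then $B=B_0$. The same holds if $q=0$, since the gap is then a single point. Otherwise

$$B=B_0\,\frac{y-Y(x)}{y-Y_0}.$$

Cancel the constant factor in (B3), and evaluate the result and its $y$-derivative at $y=Y$. This gives

$$Y'^2=F(Y),\qquad Y''=\tfrac12F'(Y),\qquad F(Y)=4(q-Y^2)(Y-Y_0)^2 .$$

By uniqueness, $W=Y-Y_0$ is either identically zero or nowhere zero. In the second case $Z=1/W$ satisfies

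$$Z''=4(k^2Z-Y_0),\qquad Z'^2=4(k^2Z^2-2Y_0Z-1).$$

The solutions give the functions $W$ in (8).

It remains to show that $\rho_s/a_s^2$ equals $H=1+W/(Y_0-y_s)$, with $H=1$ when $B=B_0$. For distinct $y_s$ this follows by taking residues of $\beta$.

In general, both functions solve $\mathcal D_{y_s}f=0$ and tend to 1. On the solution space, the conserved quadratic form $2ff''-f'^2+4Qf^2$ has signature $(+,-,-)$. Evaluation at infinity shows that the difference of the two functions is null and orthogonal to $H$. On $H$ the form equals $4(y_s^2-q)\ge0$. The difference is therefore a multiple of $H$, and it vanishes because it tends to zero. ∎

### 3. Proof of Theorem 2

**Pole-free members are solitons.** Formula (4) tends to the plane wave as $x\to+\infty$. As $x\to-\infty$, the highest terms dominate and

$$\frac{\Lambda_s}{\Gamma}\to\prod_{c_j\neq0}\frac{\lambda_{sj}}{\kappa_j'} .$$

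This product has modulus one. Proposition 1 shows that almost every member is pole-free.

**Every soliton is a member.** Each inactive zero of $B_0$ is simple, real and outside the gap. For large $x$, the nearby zero of $B$ is real, and by (B4) it coincides with that zero of $B_0$. By analyticity it remains a zero of $B$ for all $x$.

Cancel these factors from $B$ and $B_0$. We obtain real monic polynomials $G(y,x)$ and $G_0=\prod_{j=1}^N(y-Y_j)$ that again satisfy (B3). Taking residues gives

$$\frac{\rho_s}{a_s^2}=\frac{G(y_s,x)}{G_0(y_s)}. \tag{B5}$$

Let $[\,\cdot\,]_+$ denote the polynomial part at $y=\infty$. Then (B3) implies

$$Q=\Big[\frac{(y^2-q)G_0^2}{G^2}\Big]_+,\qquad 2G''=\Big[\frac{G'^2+4(y^2-q)G_0^2}{G}\Big]_+-4QG. \tag{B6}$$

This is an autonomous polynomial system for $(G,G')\in\mathbb R^{2N}$, with equilibrium $(G_0,0)$. Writing $G=G_0+g$, its linearization is

$$g''\equiv-4(y^2-q)\,g\pmod{G_0}.$$

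Evaluation at $Y_j$ gives $g(Y_j)''=4k_j^2\,g(Y_j)$. The equilibrium is therefore hyperbolic, with an $N$-dimensional stable manifold. Every soliton lies on this manifold.

For small $c$, formula (4) is smooth on $x\ge0$ and also gives an orbit on the local stable manifold. By (12) and (B5),

$$\frac{G}{G_0}\Big|_{x=0}=1-\sum_j\frac{2k_j^2\,c_j}{y-Y_j}+O(|c|^2).$$

The differential at $c=0$ is injective, and $c$ ranges over $N$ real dimensions. By the inverse function theorem, these orbits cover a neighborhood of the equilibrium in the stable manifold.

Translation in $x$ only rescales the $c_j$. So every soliton has the intensities of a member of (4) for large $x$. By (B2) it has the same phases up to constants. Analyticity extends the equality to all $x$.

**The bound.** The poles $y_s$ cut the real projective line into $n$ arcs. At most $2\min(n_+,n_-)$ arcs have endpoints whose residues differ in sign. On each remaining arc, $\beta_0$ passes from one infinity to the opposite one, so it has a zero there. Such a zero can be active only if its arc contains the interior of the gap, and at most one arc does.

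At least $n-2\min(n_+,n_-)-1$ of the $n$ zeros are therefore inactive. This proves (10). ∎

## Appendix C: The initial perturbation in Theorem 4

**Asymptotic modes.** For large $\mu_0$, the equation $R(\nu)=\mu$ has two simple nonzero roots

$$\nu_s=-b_s+\frac{a_s^2b_s}{\mu}+O(\mu^{-2}).$$

They are real at $\epsilon=0$. Fix such a $\mu_0$. Since $b_1>0>b_2$, both $\mathrm{Im}\,\nu_1$ and $-\mathrm{Im}\,\nu_2$ are positive and of exact order $\epsilon$. From here on, constants are independent of small $\epsilon$.

If $V$ is an exact plane wave, (15) has the solutions

$$X_s=\frac{b_s}{\nu+b_s}V_s\,e^{i\nu\tau},\qquad \nu=\nu_1,\nu_2. \tag{C1}$$

The first grows as $\tau\to-\infty$ and the second as $\tau\to+\infty$. For a single mode (C1) and $\delta_0=0$, formula (16) multiplies $\hat u_s$ by

$$\omega_s(\nu)=\frac{\nu(b_s+\bar\nu)}{\bar\nu(b_s+\nu)},\qquad |\omega_s|=1,\qquad \omega_s=1+O(\epsilon).$$

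**Choice of $V$.** We cancel these phase factors in advance. Choose $\tau_0>0$ so large that, on $[\tau_0,\tau_0+1]$, we can write $U_s=\sqrt{\rho_s}\,e^{i\phi_s}$ with $\rho_s>0$ and $\phi_1'\ne\phi_2'$. There (14) reads

$$\rho_2=A-\rho_1,\qquad A\phi_2'=2-\rho_1(\phi_1'-\phi_2'). \tag{C2}$$

Let $\theta\ge0$ be a nonzero smooth bump supported inside this interval. Add $\alpha_1\theta$ to $\rho_1$ and $\alpha_2\theta$ to $\phi_1'-\phi_2'$, and define $\rho_2$ and $\phi_2'$ by (C2).

Consider the increments of $\phi_1-\phi_2$ and $\phi_2$ across the interval as functions of $(\alpha_2,\alpha_1)$. Their Jacobian at zero is triangular, with nonzero diagonal entries

$$\int\theta\,d\tau\qquad\text{and}\qquad-\frac1A\int\theta\,(\phi_1'-\phi_2')\,d\tau .$$

The inverse function theorem therefore gives a smooth $V$ satisfying (14) and

$$V_s=\frac{U_s}{\omega_s(\nu_1)}\ \ (\tau\le\tau_0),\qquad V_s=\frac{U_s}{\omega_s(\nu_2)}\ \ (\tau\ge\tau_0+1). \tag{C3}$$

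Moreover, $V-U=O(\epsilon)$ uniformly, together with each derivative.

**Choice of $X$.** At each end, $V$ approaches a plane wave exponentially, with all derivatives, at a rate independent of $\epsilon$. On each half-line, expand $X$ in the two modes (C1) of the limiting plane wave, with a variable coefficient vector $d(\tau)$.

Equation (15) becomes $d'=O(e^{-\lambda|\tau|})\,d$ with a fixed $\lambda>0$. The factors $e^{O(\epsilon)|\tau|}$ from the modes are absorbed in this bound. So $d$ converges exponentially to limits $d^\pm$. The maps $X(0)\mapsto d^\pm$ are invertible and continuous in $\epsilon$.

Fix $X(0)$ so that $d_1^-$ and $d_2^+$ are nonzero at $\epsilon=0$. For small $\epsilon$, we then have

$$|X(\tau)|\ge C_1e^{C_2\epsilon|\tau|},\qquad C_1,C_2>0 .$$

**The estimate.** Fix $\delta_0$ small compared with $C_1$. By (17), at $\xi=0$ we have

$$E\ge C_3\big(|\varphi|^2+|\chi|^2\big),\qquad C_3>0 .$$

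On this cone, the fraction in (16) is $\epsilon$ times a function of $(\varphi,\chi)$ that is homogeneous of degree zero and smooth, uniformly in $\epsilon$.

On each half-line, remove the carrier phases $e^{ib_s\tau}$ from $\chi$ and divide by the exponential of the growing mode. The other mode, the $\delta_0$ term and the corrections to $d^\pm$ are then $O(e^{-C_4\epsilon|\tau|})$ for some $C_4>0$, with all derivatives. The growing mode alone produces the factor $\omega_s$, which (C3) cancels. Hence

$$\big|\partial_\tau^j(\tilde u-u)(\tau,0)\big|\le C_j'\,\epsilon\,e^{-C_4\epsilon|\tau|}\qquad(j\ge0).$$

Integration gives $\|(\tilde u-u)(\cdot,0)\|_{H^l}=O(\epsilon^{1/2})$.

At any other fixed $\xi$, the growing modes still dominate for large $|\tau|$. The same argument then gives exponential decay of $\tilde u-u$ and all its derivatives. ∎
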